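\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title{No state of light entangles two distant atoms better than a single photon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A single photon can entangle two ground-state atoms in free space, and so can squeezed light and other nonclassical fields. We determine how much entanglement the best of all these fields produces. Consider two distant, identical two-level atoms with decay rate $\gamma$, illuminated through optics covering a fraction $\eta$ of their emission pattern. We prove that their concurrence after a time $T$ is at most $\eta(1-e^{-\gamma T})$ for every quantum state of the light, with any number of photons and temporal modes, even when arbitrary local control is allowed. One shaped photon attains the bound. At a finite separation $r$, with collective decay and dipole-dipole coupling included, we give the single-photon optimum in closed form. We also show that, for a circular aperture, no other light exceeds it by more than $O(\ln(kr)/kr)$. The proof rests on a sharp, dimension-independent inequality for the entanglement at the output of two local channels.
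\end{abstract}
\maketitle

\section{Introduction}

Strong focusing allows a propagating pulse to couple efficiently to an atom without a cavity \cite{Tey}. Such an interface is characterized by the fraction $\eta$ of the atomic emission pattern that the optics covers. A photon shaped as the time reverse of spontaneous emission excites the atom with probability $\eta$ \cite{Stobinska,Wang}. This does not limit excitation in general, since an intense laser pulse inverts the atom for any $\eta>0$. It is natural to ask whether more photons also help when the goal is entanglement.

Santos and Semi\~ao \cite{SS} showed that one photon can entangle two ground-state atoms in free space. They optimized the bandwidth of two waveforms numerically, and suggested squeezed and entangled pulses as further resources. Ramakrishnan, Wang and Scarani \cite{RWS} then found the photon that prepares any single-excitation state perfectly when the whole solid angle is available. Liao and Zubairy treated shaped photons in a waveguide \cite{Liao}. In a parallel line of work, Kraus and Cirac \cite{KC} showed that two-mode squeezed light drives distant atoms into an entangled steady state. This scheme has been optimized in the presence of loss \cite{Agusti} and realized with superconducting qubits \cite{AJ}, and non-Gaussian resources have also been examined \cite{PAC}. Most recently, Gigon \textit{et al.} \cite{Gigon} quantified the entanglement that a generic stationary source can stabilize, in the limit where the atoms are much slower than the source.

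These works evaluate a given source or optimize within a family of sources. To our knowledge, the optimum over all states of light has not been found for $\eta<1$. It is not obvious that one photon should achieve it. Bright fields act on an atom much faster than single photons do, and multiphoton states can encode a qubit so that photon loss is correctable \cite{Michael}.

In this paper we solve this problem exactly for distant atoms. No state of light produces a concurrence larger than $\eta$, none reaches a given concurrence sooner than a single photon, and local control does not change either statement. We then show that the limit is stable under the vacuum-induced couplings present at finite separation.

\section{Model}

Two identical atoms with parallel dipoles, ground state $|0\rangle$ and excited state $|1\rangle$ are a distance $r$ apart. Their transition frequency is $\omega=ck$. In the interaction picture and rotating-wave approximation,
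\begin{equation}
H^I=i\hbar\sum_{j=1,2}\sum_\lambda\int d{\bf k}\,\big[g_{j;{\bf k},\lambda}\,\sigma_j^+a_{{\bf k},\lambda}e^{-i(\omega_k-\omega)t}-{\rm H.c.}\big]+\hbar H_1(t)+\hbar H_2(t).
\end{equation}
Here $H_j(t)$ is any continuous control Hamiltonian acting on atom $j$ alone. It describes level shifts and classical lasers arriving from any direction. The quantum light occupies a set $\mathcal A$ of accessible modes, for instance those passing through a lens. All other modes are in the vacuum. There is no measurement or feedback.

As in Refs.~\cite{SS,RWS}, we make the Weisskopf--Wigner approximation and neglect retardation between the atoms. The vacuum then produces an exchange coupling $H_{dd}=J(\sigma_1^+\sigma_2^-+{\rm H.c.})$ and a decay matrix
\begin{equation}\label{Gamma}
\Gamma_{ij}=2\pi\sum_\lambda\int d{\bf k}\,g_{i;{\bf k},\lambda}\,g^*_{j;{\bf k},\lambda}\,\delta(\omega_k-\omega),
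\end{equation}
with $\Gamma_{11}=\Gamma_{22}=\gamma$ and real $\Gamma_{12}=\gamma_{12}$. Let $\kappa_{ij}$ be the contribution of $\mathcal A$ to (\ref{Gamma}), so that $0\le\kappa\le\Gamma$ as matrices. Unless stated otherwise we take
\begin{equation}
\kappa_{11}=\kappa_{22}=\eta\gamma>0 ,
\end{equation}
which is automatic when $\mathcal A$ is a set of directions.

Both $\gamma_{12}$ and $J$ are $O(\gamma/kr)$ \cite{Ficek}. The same holds for $\kappa_{12}$ with a circular aperture. Indeed, $\kappa_{12}=\gamma\int_{-1}^1D(u)e^{ikru}du$, where $D$ is the accessible dipole pattern integrated around the interatomic axis, and $D$ has bounded variation. We call the atoms \emph{distant} when $\gamma_{12}=J=\kappa_{12}=0$. This case also describes qubits fed by two separate lines of transmission $\eta$ \cite{Agusti}.

In input-output theory \cite{GC}, the accessible field at the two atoms is $\kappa^{1/2}a(t)$, where $[a_i(t),a_j^\dagger(t')]=\delta_{ij}\delta(t-t')$. By a \emph{state of light} we mean any density operator on the Fock space of $a_1(t),a_2(t)$, $0\le t\le T$. The atoms start in $|00\rangle$.

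The quantum channel that maps the state of light to the atomic state $\rho(T)$ is fixed by its action on the unnormalized coherent states
\begin{equation}
|e(f)\rangle=\exp\Big(\sum_j\int_0^T f_j(t)\,a_j^\dagger(t)\,dt\Big)|{\rm vac}\rangle .
\end{equation}
It sends $|e(f)\rangle\langle e(f')|$ to $e^{\langle f',f\rangle}\varrho(T)$, where $\varrho(0)=|00\rangle\langle00|$ and \cite{Gough}
\begin{equation}\label{me}
\dot\varrho=-i[H_1+H_2+H_{dd},\varrho]+\sum_{i,j}\Gamma_{ij}\Big(\sigma_j^-\varrho\sigma_i^+-\tfrac12\{\sigma_i^+\sigma_j^-,\varrho\}\Big)+\sum_j\Big(\beta_j[\sigma_j^+,\varrho]-\beta_j'^*[\sigma_j^-,\varrho]\Big).
\end{equation}
Here $\beta=\kappa^{1/2}f$ and $\beta'=\kappa^{1/2}f'$. Nothing is assumed about the intensity, statistics or correlation time of the light.

\section{Quantum Correlations}

We quantify entanglement by the concurrence $C$. The entanglement of formation is an increasing function of $C$ \cite{Woo}, so the same light optimizes both.

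We begin with the single-photon benchmark, which follows from the usual time-reversal argument \cite{Stobinska,Gorshkov,RWS}. Set $H_j=0$ and let $\kappa$ be arbitrary for the moment. A photon with normalized envelope $f$ produces the state
\[
\rho=|c\rangle\langle c|+(1-\|c\|^2)|00\rangle\langle00|,\qquad |c\rangle=c_1|10\rangle+c_2|01\rangle ,
\]
whose concurrence is $2|c_1c_2|$. The amplitudes obey $\dot c=-Mc+\kappa^{1/2}f$ with $M=\Gamma/2+iJ\sigma^x$. Envelopes with $\|f\|\le1$ therefore reach exactly the vectors $c(T)=G^{1/2}u$ with $\|u\|\le1$, where
\begin{equation}
G=\int_0^Te^{-Ms}\,\kappa\,e^{-M^\dagger s}\,ds .
\end{equation}
Now $2|c_1c_2|=\max_\phi c^\dagger\sigma^\phi c$, with $\sigma^\phi=\sigma^x\cos\phi+\sigma^y\sin\phi$. The matrix $G^{1/2}\sigma^\phi G^{1/2}$ has determinant $-\det G$, and its trace is at most $2|G_{12}|$, with equality for a suitable $\phi$. Its largest eigenvalue then gives the optimum over all single photons,
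\begin{equation}\label{C1}
C_1(T)=|G_{12}|+\sqrt{G_{11}G_{22}} .
\end{equation}
For $T\to\infty$, the states $|\pm\rangle=(|10\rangle\pm|01\rangle)/\sqrt2$ have maximal populations $G_{\pm\pm}=\kappa_{\pm\pm}/(\gamma\pm\gamma_{12})$. If $\kappa_{11}=\kappa_{22}=\eta\gamma$ and $\kappa_{12}$ is real, then
\begin{equation}\label{C1inf}
C_1(\infty)=\max_\pm\frac{\eta\gamma\pm\kappa_{12}}{\gamma\pm\gamma_{12}} .
\end{equation}

The pulses of Ref.~\cite{SS} are dipole waves focused on a point ${\bf r}_0$. They correspond to $\kappa_{ij}=\gamma_{i0}\gamma_{j0}/\gamma$, where $\gamma_{i0}$ is the collective rate between atom $i$ and a fictitious atom at ${\bf r}_0$. With the focus at the midpoint, the best waveform gives $2\gamma_{10}^2/[\gamma(\gamma+\gamma_{12})]$. For dipoles perpendicular to the axis and a separation of $0.2$ wavelengths, this is $0.996$.

Reference \cite{SS} also asked whether every single-excitation state can be prepared by changing the waveform alone. For identical atoms and a fixed focus it cannot. Since $\kappa$ has rank one and $\kappa\le\Gamma$, we have $G_{++}+G_{--}\le\Tr(\Gamma^{-1}\kappa)\le1$. One of the two populations is thus limited to $1/2$, and the spatial shaping used in Ref.~\cite{RWS} is necessary.

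We now allow arbitrary light. Our main result is the following.

\medskip\noindent\textbf{Theorem 1.} \emph{For distant atoms, the maximum concurrence at time $T$ over all states of light and all local controls is}
\begin{equation}\label{main}
C_{\max}(T)=\eta\,(1-e^{-\gamma T}).
\end{equation}
\emph{It is attained without control by one photon with envelope $f_1(t)=f_2(t)\propto e^{\gamma t/2}$.}
\medskip

Attainment follows from (\ref{C1}), because $G=\eta(1-e^{-\gamma T})I_2$. For the upper bound, we regard each atom as the output of a channel whose input is its own light. A channel from a finite-dimensional space $\mathcal H$ to a qubit has an isometric extension $\psi\mapsto|0\rangle\otimes K_0\psi+|1\rangle\otimes K_1\psi$. We associate with it the block matrix
\begin{equation}\label{E}
E=\begin{pmatrix}K_0^\dagger K_0&K_0^\dagger K_1\\K_1^\dagger K_0&K_1^\dagger K_1\end{pmatrix}=\begin{pmatrix}1-P&S\\S^\dagger&P\end{pmatrix},\qquad \|E\|=\|K_0K_0^\dagger+K_1K_1^\dagger\| .
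\end{equation}
For $q\ge0$, we call the channel \emph{$q$-bounded} if $E\le1+q$. The number $\|E\|/2$ is the largest Bell-state fidelity obtainable by sending half of a bipartite state through the channel, a quantity studied in Refs.~\cite{VV,Pal}.

The first lemma, proved in Appendix \ref{AB}, shows that $q$ grows at a rate independent of the light.

\medskip\noindent\textbf{Lemma 1.} \emph{Apply one of the following operations to the output qubit of a $q$-bounded channel.}
\begin{enumerate}
\item[(a)] \emph{A unitary. The result is $q$-bounded.}
\item[(b)] \emph{The exchange $\exp[\phi(\sigma^+d-\sigma^-d^\dagger)]$ with an additional two-level mode, where $d=|0\rangle\langle1|$. The mode is counted as part of the input and is discarded afterwards. The result is $(q\cos^2\phi+\sin^2\phi)$-bounded.}
\item[(c)] \emph{Amplitude damping with survival probability $\theta$. The result is $\theta q$-bounded.}
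\end{enumerate}

The second lemma, proved in Appendix \ref{AC}, converts this property of each channel into a bound on the pair. It is the key step. In any product basis of two qubits, define
\begin{equation}\label{w}
w(\rho)=2|\rho_{01,10}|-2\sqrt{\rho_{00,00}\,\rho_{11,11}} .
\end{equation}

\noindent\textbf{Lemma 2.} \emph{Send the two parts of an arbitrary bipartite state through two $q$-bounded channels with inputs of any finite dimension. The output satisfies $w(\rho)\le q$ in every product basis, and $C(\rho)\le q$.}
\medskip

To prove Theorem 1, divide $[0,T]$ into steps of length $h$. Appendix \ref{AA} shows that, for every state of light, $\rho(T)$ is approximated arbitrarily well by the output of a finite model. In each step of that model, each atom undergoes (b) with $\sin^2\phi=\eta\gamma h$, then (c) with $\theta=1-(1-\eta)\gamma h$, and then (a). The modes used in (b) may be in any joint state. A ground-state atom has $K_0=1$ and $K_1=0$, so it starts at $q=0$. By Lemma 1, each step replaces $q$ by $q+h\gamma(\eta-q)+O(h^2)$. As $h\to0$, the final value tends to $\eta(1-e^{-\gamma T})$, and Lemma 2 completes the proof. \hfill$\square$

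Equation (\ref{main}) is both an efficiency limit and a speed limit. A single lens covers at most a half space, so $\eta\le1/2$. No light sent through it gives distant atoms a concurrence above $1/2$, or an entanglement of formation above $0.355$ ebit. Likewise, reaching a concurrence $C<\eta$ takes a time of at least $\gamma^{-1}\ln[\eta/(\eta-C)]$, however intense the field is.

The proof also covers two variations. Dephasing is a mixture of unitaries and cannot increase $q$. If the couplings depend on time, $q$ obeys $\dot q=\gamma(t)[\eta(t)-q]$.

At finite separation the atoms also interact through the vacuum. The next theorem, proved in Appendix \ref{AD}, bounds this effect uniformly in the light and in the waiting time.

\medskip\noindent\textbf{Theorem 2.} \emph{Let}
\begin{equation}
\gamma_*=\gamma-|\gamma_{12}|,\qquad \eta_*=\frac{\eta\gamma+|\kappa_{12}|}{\gamma_*},\qquad \nu=\frac{2|J|+4|\gamma_{12}|}{\gamma_*},
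\end{equation}
\emph{and suppose that $\gamma_*>0$ and $\nu\le1$. For every state of light, all local controls and all $T$,}
\begin{equation}\label{finite}
C(T)\le\eta_*+\nu-\nu\ln\nu .
\end{equation}
\emph{If $\eta_*\le1$, one also has $C(T)\le\eta_*(1-e^{-\gamma_*T})+\nu\gamma_*T$.}
\medskip

For a circular aperture, $\eta_*-\eta$ and $\nu$ are $O(1/kr)$, and (\ref{C1}) gives $C_1(\infty)=\eta+O(1/kr)$. The advantage of any other light over the best single photon is therefore $O(\ln(kr)/kr)$. Some condition on the separation is unavoidable. When $|J|\gg\gamma$, a laser tuned to the shifted state $|+\rangle$ entangles the atoms almost perfectly for any $\eta$ \cite{Ficek}.

Let us compare these results with earlier work. The cascaded models of Refs.~\cite{KC,Agusti,Gigon} with equal decay rates and equal losses are special cases of our setting. Theorem 1 bounds them at any source bandwidth, including the regime where the source cannot be adiabatically eliminated. For squeezed light, Ref.~\cite{Agusti} estimates an optimal Bell-state infidelity of order $(1-\eta)^{2/3}$ at small loss. The Bell-state fidelity is at most $(1+C)/2$ \cite{BDSW}, and one photon achieves fidelity $\eta$ at long times. The smallest infidelity over all light thus lies between $(1-\eta)/2$ and $1-\eta$.

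At small $\eta$, very different fields come close to our bound. For broadband squeezed light with $\bar n$ photons per mode, the steady state of Ref.~\cite{Agusti} has
\[
C=2\eta\big[\sqrt{\bar n(\bar n+1)}-\bar n\big]
\]
to first order in $\eta$. The coefficient of $\eta$ tends to $1$ as $\bar n\to\infty$, so a sharp bound cannot come from a few-photon approximation. Nor does it follow from the factorization law for concurrence \cite{Konrad}, which concerns channels with qubit inputs.

Heralded schemes \cite{Cabrillo} lie outside our assumptions, because they use measurement. So do schemes in which one atom is itself the source of the light sent to the other \cite{Motzoi}.

\section{Conclusions}

We have found the largest entanglement that light can deterministically create between two distant, identical two-level atoms. The optimal concurrence is $\eta(1-e^{-\gamma T})$, and a single photon produces it. Squeezing, non-Gaussian states, bosonic encodings and local driving cannot raise it. Further gains require better coupling, interaction between the atoms, measurement, or nodes with more than two levels. The same limit applies to superconducting qubits fed by lossy transmission lines.

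Two questions remain open. For unequal distant atoms, our proof gives $C\le\max(q_1,q_2)$ with $q_j=\eta_j(1-e^{-\gamma_jT})$. One photon achieves $\sqrt{q_1q_2}$, and we have not proved that this is optimal. At separations comparable to the wavelength, we have determined the optimum over single photons, but not over all light.

\appendix

\section{Equations of Motion in Discrete Time}\label{AA}

We use a repeated-interaction model \cite{AP} and verify the convergence that we need. Put $\kappa_*=\|\kappa\|=\eta\gamma+|\kappa_{12}|$ and assume $\kappa_*\le\gamma_*$. For distant atoms, $\kappa_*=\eta\gamma$ and $\gamma_*=\gamma$. Assign a two-level mode to each atom $j$ and each time $t_l=lh<T$. One step consists of the following operations.
\begin{enumerate}
\item[(i)] Each atom undergoes the exchange of Lemma 1(b) with its mode, with $\sin^2\phi=\kappa_*h$.
\item[(ii)] Each atom undergoes amplitude damping with $\theta=1-(\gamma_*-\kappa_*)h$.
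\item[(iii)] Each atom undergoes the unitary $e^{-ihH_j(t_l)}$.
\item[(iv)] The pair undergoes the channel with Kraus operators
\[
A_0=e^{-ihH_{dd}}(1-hL^\dagger L)^{1/2},\qquad A_1=\sqrt h\,L,\qquad L=|\gamma_{12}|^{1/2}(\sigma_1^-\pm\sigma_2^-),
\]
where the sign is that of $\gamma_{12}$.
\end{enumerate}
For distant atoms, (iv) is the identity.

Given a continuous envelope $f$, let $u=(\kappa/\kappa_*)^{1/2}f$ and $v=(1-\kappa/\kappa_*)^{1/2}f$, and define
\begin{equation}
|e_h(f)\rangle=|e(v)\rangle\otimes\bigotimes_{j,l}\big(|0\rangle+\sqrt h\,u_j(t_l)|1\rangle\big).
\end{equation}
The first factor is a spectator that never meets the atoms. As $h\to0$,
\[
\langle e_h(f')|e_h(f)\rangle\to e^{\langle v',v\rangle+\langle u',u\rangle}=e^{\langle f',f\rangle}.
\]

Take the input $|e_h(f)\rangle\langle e_h(f')|$ and write $\mathcal D[A]\varrho=A\varrho A^\dagger-\frac12\{A^\dagger A,\varrho\}$. Expand (i), trace out the mode, and divide by the overlap of its two states. Since $\sqrt{\kappa_*}\,u=\beta$, the result is
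\begin{equation}
\varrho\mapsto\varrho+h\big(\beta_j[\sigma_j^+,\varrho]-\beta_j'^*[\sigma_j^-,\varrho]+\kappa_*\mathcal D[\sigma_j^-]\varrho\big)+O(h^{3/2}).
\end{equation}
Operations (ii)--(iv) add the Hamiltonian terms of (\ref{me}) and complete the dissipator to $\gamma_*\sum_j\mathcal D[\sigma_j^-]+\mathcal D[L]$. This equals the dissipator in (\ref{me}). The model is therefore a consistent one-step scheme for the linear equation (\ref{me}), and converges to its solution.

It follows that, for a unit vector $\sum_\alpha c_\alpha|e(f_\alpha)\rangle$ with finitely many terms, $\rho(T)$ is the limit of the discrete outputs for the normalized inputs $\sum_\alpha c_\alpha|e_h(f_\alpha)\rangle$. Such vectors are dense in Fock space. Channels contract the trace norm, and $C$ is continuous and convex. Hence any bound on $C$ that holds as $h\to0$, uniformly over the inputs of the discrete model, holds for every state of light.

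\section{Proof of Lemma 1}\label{AB}

Let $\Sigma=K_0K_0^\dagger+K_1K_1^\dagger$, so that $\Sigma\le1+q$.

(a) A unitary on the output mixes $K_0$ and $K_1$ unitarily and leaves $\Sigma$ unchanged.

(b) Put $c=\cos\phi$ and $s=\sin\phi$. In the basis $|0\rangle,|1\rangle$ of the additional mode, the new operators are
\begin{equation}
\hat K_0=\begin{pmatrix}K_0&0\\-sK_1&cK_0\end{pmatrix},\qquad
\hat K_1=\begin{pmatrix}cK_1&sK_0\\0&K_1\end{pmatrix}.
\end{equation}
The off-diagonal blocks cancel in $\hat\Sigma=\hat K_0\hat K_0^\dagger+\hat K_1\hat K_1^\dagger$, leaving
\begin{equation}
\hat\Sigma={\rm diag}\big(c^2\Sigma+2s^2K_0K_0^\dagger,\;c^2\Sigma+2s^2K_1K_1^\dagger\big).
\end{equation}
Since $\|K_i\|\le1$, we obtain $\hat\Sigma\le c^2(1+q)+2s^2=1+c^2q+s^2$.

(c) Damping replaces $P$ by $\theta P$ and $S$ by $\sqrt\theta S$. The new matrix $\hat E$ satisfies
\begin{equation}
1+\theta q-\hat E=\begin{pmatrix}\sqrt\theta&0\\0&1\end{pmatrix}
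\begin{pmatrix}P+q&-S\\-S^\dagger&1+\theta(q-P)\end{pmatrix}
\begin{pmatrix}\sqrt\theta&0\\0&1\end{pmatrix}.
\end{equation}
The middle matrix is affine in $\theta$, so it suffices to check its positivity at the endpoints. At $\theta=1$ it equals $1+q-E\ge0$. At $\theta=0$ it is positive if $SS^\dagger\le P+q$. The upper-left block of $E^2\le(1+q)E$ gives $SS^\dagger\le(1-P)(P+q)\le P+q$, as required. \hfill$\square$

\section{Proof of Lemma 2}\label{AC}

\emph{From $w$ to the concurrence.} We first show that every two-qubit state satisfies
\begin{equation}\label{Cw}
C(\rho)\le\max\big\{0,\ \max_{\text{product bases}}w(\rho)\big\}.
\end{equation}
Extend $C$ homogeneously to positive matrices. We use two facts from Ref.~\cite{VDD}. First, $C$ is invariant under $\rho\mapsto(A\otimes B)\rho(A\otimes B)^\dagger$ for $A,B\in SL(2,\mathbb C)$. Second, such a map brings any full-rank $\rho$ to Bell-diagonal form.

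Suppose that $\rho$ has full rank and is entangled, and choose $A,B$ so that the singlet has the largest weight. The concurrence is that weight minus the other three. With $\mathbb F$ the swap operator, this reads
\[
C(\rho)=-\Tr\big[\rho\,(A^\dagger B\otimes B^\dagger A)\,\mathbb F\big].
\]
Write $A^\dagger B=U_1\,{\rm diag}(x^{1/2},x^{-1/2})\,U_2^\dagger$ with $U_1,U_2$ unitary and $x>0$. In the basis $U_1|i\rangle\otimes U_2|j\rangle$,
\[
C(\rho)=-x\rho_{00,00}-x^{-1}\rho_{11,11}-2\,{\rm Re}\,\rho_{01,10}\le w(\rho).
\]
Both sides of (\ref{Cw}) are continuous, so it holds for all $\rho$.

\emph{An extremal problem.} Fix $x>0$ and the input spaces $\mathcal H,\mathcal H'$. Primes refer to the second channel. For Hermitian $2\times2$ block matrices, define $N(E)=E_{00}+E_{11}$ and
\begin{equation}
W(E,E')=x\,E_{00}\otimes E'_{00}+x^{-1}E_{11}\otimes E'_{11}-E_{01}\otimes E'_{10}-E_{10}\otimes E'_{01}.
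\end{equation}
Call $E$ \emph{admissible} if $0\le E\le1+q$ and $N(E)=1$. These are exactly the matrices (\ref{E}) of $q$-bounded channels.

The expectation of $W$ in the input state is $x\rho_{00,00}+x^{-1}\rho_{11,11}-2\,{\rm Re}\,\rho_{01,10}$. Its infimum over $x$ and a local phase is $-w(\rho)$. By Lemma 1(a) and (\ref{Cw}), it therefore suffices to prove $W(E,E')\ge-q$ for all admissible pairs.

Let $\mu$ be the maximum of $-\langle\psi|W(E,E')|\psi\rangle$ over admissible $E,E'$ and unit vectors $\psi$. It exists by compactness. Fix a maximizer, write $\langle\cdot\rangle$ for expectation in $\psi$, and suppose that $\mu>q$. Define $p_{ij}=\langle E_{ii}\otimes E'_{jj}\rangle$ and
\begin{equation}
n=\frac{p_{01}+p_{10}}2,\qquad m=n+p_{11},\qquad y=\frac{xp_{00}+x^{-1}p_{11}}2,\qquad z={\rm Re}\,\langle S^\dagger\otimes S'\rangle .
\end{equation}
Then
\begin{equation}\label{rel}
\mu=2z-2y,\qquad 2m=\langle P+P'\rangle,\qquad 1-2m=p_{00}-p_{11},\qquad 1-m=p_{00}+n .
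\end{equation}
Interchanging the labels $0,1$ on both qubits and replacing $x$ by $1/x$ preserves the problem and sends $m$ to $1-m$. We may thus assume $m\le1/2$.

\emph{A first inequality.} Put $\varphi=(x^{-1/2}K_1'\psi,\;x^{1/2}K_0'\psi)$. Direct expansion shows that, for every Hermitian block matrix $X$ on $\mathcal H\oplus\mathcal H$,
\begin{equation}\label{flip}
\langle W(X,E')\rangle=\langle\varphi|\,I_2\otimes N(X)-X\,|\varphi\rangle .
\end{equation}
Take $X=E$ and use $1-E\ge-q$. This gives $\mu\le q[x^{-1}\langle P'\rangle+x(1-\langle P'\rangle)]$. Averaging with the same inequality for the other channel gives $\mu\le q[m/x+x(1-m)]$. Since $\mu>q$, it follows that
\begin{equation}\label{one}
m/x+x(1-m)>1 .
\end{equation}

\emph{Varying the channel.} Let $Q=S^\dagger S+P^2$. The lower-right block of $E^2\le(1+q)E$ gives
\begin{equation}\label{QP}
Q\le(1+q)P .
\end{equation}
With $\Pi={\rm diag}(1,0)$, define $X=Y-Z$, where
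\begin{equation}
Y=\frac q2\,(\Pi+I_2\otimes P),\qquad Z=I_2\otimes Q-(1-E)\Pi(1-E).
\end{equation}
Then $N(Y)=q/2+qP$ and $N(Z)=Q$. We show that $X$ is an allowed direction in which to vary $E$.

Let $\xi=(u,v)$ be an eigenvector of $E$ with eigenvalue $e$. Write $U=\|u\|^2$, $V=\|v\|^2$ and $[A]=\langle u|A|u\rangle+\langle v|A|v\rangle$. Pair the two rows of $E\xi=e\xi$ with $u$ and $v$, and subtract. This gives the first of the identities
\begin{equation}
[P]=(1-e)U+eV,\qquad \langle\xi|X|\xi\rangle=\frac q2\big(U+[P]\big)-[Q]+(1-e)^2U .
\end{equation}
The second follows from the definition of $X$. For $e=0$ we have $[P]=U$, so by (\ref{QP})
\begin{equation}\label{k0}
\langle\xi|X|\xi\rangle=(1+q)[P]-[Q]\ge0 .
\end{equation}
For $e=1+q$ we have $[P]=(1+q)V-qU$, so
\begin{align}\label{k1}
(1+q)[N(X)]-\langle\xi|X|\xi\rangle&=q\big((1+q)[P]-[Q]\big)+\frac q2\big((1+q)V-qU-[P]\big)\nonumber\\
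&=q\big((1+q)[P]-[Q]\big)\ge0 .
\end{align}

Replace $X$ by $X_\delta=X+\delta$ with $\delta>0$. This adds $\delta\|\xi\|^2$ to (\ref{k0}) and $(1+2q)\delta\|\xi\|^2$ to (\ref{k1}), making both strict. In finite dimension, if $A\ge0$ and a Hermitian $B$ is positive definite on $\ker A$, then $A+\varepsilon B\ge0$ for small $\varepsilon>0$. Apply this to $A=E$ and to $A=1+q-E$. For small $\varepsilon$, the matrix $E_\varepsilon=E+\varepsilon X_\delta$ then satisfies
\[
0\le E_\varepsilon\le(1+q)\,I_2\otimes N(E_\varepsilon),\qquad N(E_\varepsilon)>0 .
\]
Multiplying each block on both sides by $N(E_\varepsilon)^{-1/2}$ gives an admissible matrix. By the definition of $\mu$,
\[
W(E_\varepsilon,E')+\mu\,N(E_\varepsilon)\otimes1\ge0 .
\]
The expectation of this operator in $\psi$ is affine in $\varepsilon$ and vanishes at $\varepsilon=0$. Its slope is therefore nonnegative, and letting $\delta\to0$ gives
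\begin{equation}
\langle W(Y,E')\rangle-\langle W(Z,E')\rangle+\mu\big(q/2+q\langle P\rangle-\langle Q\rangle\big)\ge0 .
\end{equation}
Here $\langle W(Y,E')\rangle=q(y+xp_{10})$. Moreover, (\ref{flip}) gives $\langle W(Z,E')\rangle=\|\Pi(1-E)\varphi\|^2\ge0$. Dividing by $\mu$ and using $q/\mu<1$, we find
\begin{equation}\label{var}
\langle Q\rangle\le q/2+q\langle P\rangle+y+xp_{10}.
\end{equation}

\emph{The contradiction.} The analogues of (\ref{QP}) and (\ref{var}) hold for the second channel, with $p_{01}$ in place of $p_{10}$. Hence $\bar Q=\frac12\langle Q+Q'\rangle$ satisfies
\[
\bar Q\le(1+q)m,\qquad \bar Q\le q/2+qm+y+xn .
\]
Combining these with the nonnegative weights $2m$ and $1-2m$ gives
\begin{equation}\label{up}
\bar Q\le2m^2+q/2+(1-2m)(y+xn).
\end{equation}
On the other hand, $\|(S-S')\psi\|^2\ge0$ and $\langle(P+P')^2\rangle\ge4m^2$ give
\begin{equation}\label{low}
\bar Q\ge z+2m^2-p_{11}.
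\end{equation}
From (\ref{up}), (\ref{low}) and (\ref{rel}),
\begin{equation}
\frac{\mu-q}2\le p_{11}-2my+(1-2m)xn=p_{11}\Big[1-\frac mx-x(1-m)\Big].
\end{equation}
The right side is nonpositive by (\ref{one}), contradicting $\mu>q$. \hfill$\square$

\section{Proof of Theorem 2}\label{AD}

If $\eta_*>1$, then (\ref{finite}) is trivial. Otherwise the model of Appendix \ref{AA} applies. Consider its final interval, of length $\tau\le T$. We regard the joint state of the atoms and the unused modes at time $T-\tau$ as the input.

First omit operation (iv) in this interval. The evolution is then a product of two local channels. If $\tau=T$, each starts with $q_0=0$. Otherwise each starts as the identity on its atom, for which $K_i=\langle i|$ and $q_0=1$. By Lemmas 1 and 2, the output $\rho^{(0)}$ satisfies, in every product basis,
\begin{equation}\label{w0}
w(\rho^{(0)})\le\eta_*+(q_0-\eta_*)e^{-\gamma_*\tau}+o(1)\qquad(h\to0).
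\end{equation}

Now restore (iv). Purify the input and extend (i)--(iii) to isometries. Let $\Psi^{(0)}$ be the final vector without (iv). Let $\Psi^{(1)}$ be the final vector when $A_0$ acts at every step, and let $\rho^{(1)}$ be its unnormalized atomic state. Since $\|L\|^2=2|\gamma_{12}|$, we have $\|A_0-1\|\le h(|J|+|\gamma_{12}|)+O(h^2)$. As $\|A_0\|\le1$, a telescoping sum gives
\begin{equation}\label{dist}
\|\Psi^{(1)}-\Psi^{(0)}\|\le\tau(|J|+|\gamma_{12}|)+o(1).
\end{equation}
The true atomic state is $\rho=\rho^{(1)}+R$, where $R\ge0$ collects the histories containing $A_1$. Thus $\Tr R\le2|\gamma_{12}|\tau$. From (\ref{w}) and $2|R_{01,10}|\le\Tr R$,
\begin{equation}\label{jump}
w(\rho)\le w(\rho^{(1)})+2|\gamma_{12}|\tau .
\end{equation}

For a vector $\Psi=\sum_{ij}|ij\rangle\otimes\Psi_{ij}$, the atomic state has
\[
w=2|\langle\Psi_{01}|\Psi_{10}\rangle|-2\|\Psi_{00}\|\,\|\Psi_{11}\| .
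\]
Put $d_{ij}=\|\Psi^{(1)}_{ij}-\Psi^{(0)}_{ij}\|$ and $s_{ij}=\|\Psi^{(1)}_{ij}\|+\|\Psi^{(0)}_{ij}\|$. Both vectors have norm at most one, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{lip}
|w(\rho^{(1)})-w(\rho^{(0)})|\le d_{01}s_{10}+d_{10}s_{01}+d_{00}s_{11}+d_{11}s_{00}\le2\|\Psi^{(1)}-\Psi^{(0)}\| .
\end{equation}
Combining (\ref{w0})--(\ref{lip}) with (\ref{Cw}) and letting $h\to0$, we obtain
\begin{equation}
C(T)\le\eta_*+(q_0-\eta_*)e^{-\gamma_*\tau}+\nu\gamma_*\tau .
\end{equation}

The choice $\tau=T$, $q_0=0$ is the second bound of the theorem. It implies (\ref{finite}) when $\gamma_*T\le\ln(1/\nu)$, and for all $T$ when $\nu=0$. In the remaining case, take $\gamma_*\tau=\ln(1/\nu)$ and $q_0=1$, which again gives (\ref{finite}). \hfill$\square$

\end{document}
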